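# A packing proof that exceptional quantum subgroups occur at finitely many levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schopieray proved that, for $\mathfrak g$ simple of rank two, $\mathcal C(\mathfrak g,k)$ contains an exceptional connected étale algebra for only finitely many $k$. Gannon extended this to every simple $\mathfrak g$, using the Galois symmetry of modular data. We give a short proof for every simple $\mathfrak g$ that uses no case analysis, $S$-matrix, local modules or Galois theory. It is modelled on the volume argument that bounds the kissing number of $\mathbb R^n$ by $3^n-1$. In rank two it also improves all three of Schopieray's explicit bounds.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional complex simple Lie algebra, $k$ a positive integer, and $\mathcal C(\mathfrak g,k)$ the associated modular tensor category. An algebra $A$ in this category is *connected* if $\dim\operatorname{Hom}(\mathbf 1,A)=1$, and *étale* if it is commutative and separable. A connected étale algebra is *standard*, or a simple-current algebra, if it is a direct sum of invertible objects. Otherwise it is *exceptional*.

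**Theorem 1.** *For each $\mathfrak g$, there are only finitely many levels $k$ at which $\mathcal C(\mathfrak g,k)$ contains an exceptional connected étale algebra.*

**Previous results.** The cases $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ follow from the classifications in [CIZ, KO] and [G1]. Ocneanu [O] announced the general statement, but the details of his argument did not appear (see [G2, §1]).

The rank-two case is the main theorem of Schopieray [S]. He bounds the exceptional levels by $3\,121\,194$ for $\mathfrak{sl}_3$, by $19\,896$ for $\mathfrak{so}_5$, and by $18\,271\,135$ for $\mathfrak g_2$. His proof divides the alcove into regions. In each region he finds explicit summands of a tensor product and compares their dimensions.

The best known result is due to Gannon [G2]. He proves Theorem 1 with a threshold $O(\operatorname{rank}(\mathfrak g)^{3+\epsilon})$, and reports the sharp thresholds $12$ for $\mathfrak{so}_5$ and $4$ for $\mathfrak g_2$. He uses the Galois symmetry of modular data to find a free $A$-module that is both simple and local. He also notes that Schopieray's method is expected to extend to higher rank, but that a proof is lacking.

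**What is new.** The statement of Theorem 1 is thus known, and our contribution is a simpler proof. Its main step is the following inequality (Lemma 2), which appears to be new:

> In a connected separable algebra in $\mathcal C(\mathfrak g,k)$, the shortest nontrivial summands have total dimension at most $3^{\dim\mathfrak g}-1$, whatever the level.

Theorem 1 then follows from the formulas for dimensions and twists. In contrast to [S], we compute no fusion coefficients and treat all $\mathfrak g$ at once. In contrast to [G2], we need neither modularity, nor its Galois symmetry, nor local modules.

The method is effective. In Section 4, which is not needed for Theorem 1, we prove the following.

**Theorem 2.** *There is no exceptional connected étale algebra in $\mathcal C(\mathfrak{sl}_3,k)$ for $k\ge 27000$, in $\mathcal C(\mathfrak{so}_5,k)$ for $k\ge 5000$, or in $\mathcal C(\mathfrak g_2,k)$ for $k\ge 2700$.*

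These bounds are better than those of [S], though far weaker than those of [G2].

**Borrowed ideas.** The observation that free modules on small weights are simple is Ocneanu's. The resulting dimension inequality, (2) below, is essentially the one in [S, §3.1]. Our new step is to sum that inequality over a whole ball, with weights $d(\lambda)$, and apply a doubling estimate. Lemma 3 is the easy half of a result of Ostrik recorded in [S, §2.2]. All of these are proved here.

## 2. Notation and standard facts

Let $r$ be the rank of $\mathfrak g$ and $N$ the number of positive roots, so that $\dim\mathfrak g=r+2N$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\alpha_0$ the highest root, $\rho$ the Weyl vector, $W$ the Weyl group and $P$ the weight lattice. Normalize the invariant form by $(\alpha_0,\alpha_0)=2$, and put
$$\ell(\lambda)=(\lambda,\alpha_0),\qquad \kappa=k+h^\vee=k+\ell(\rho)+1,\qquad c(\lambda)=|\lambda+\rho|^2-|\rho|^2 .$$
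We call $\ell(\lambda)$ the *length* of $\lambda$.

The simple objects of $\mathcal C=\mathcal C(\mathfrak g,k)$ are labelled by the set $P_k$ of dominant weights of length at most $k$. The unit is the weight $0$, and all other elements of $P_k$ have positive length. For $\lambda\in P_k$ and every root $\alpha>0$,
$$\tfrac13\le(\alpha,\lambda+\rho)\le\kappa-1. \tag{1}$$

We use four textbook facts. See [BK, §3.3] for the first three and [EGNO, §7.8] for the last.

**(F1)** We have $\ell(\lambda^*)=\ell(\lambda)$. If $\nu$ is a summand of $\lambda\otimes\mu$, then $\lambda+\mu-\nu$ is a sum of positive roots, and so $\ell(\nu)\le\ell(\lambda)+\ell(\mu)$.

**(F2)** The dimension $d$ is additive and multiplicative, and
$$d(\lambda)=\prod_{\alpha>0}\frac{\sin\big(\pi(\alpha,\lambda+\rho)/\kappa\big)}{\sin\big(\pi(\alpha,\rho)/\kappa\big)}>0 .$$
The object $\lambda$ is invertible if and only if $d(\lambda)=1$.

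**(F3)** $\mathcal C$ is a ribbon category with twist $\theta_\lambda=\theta_{\lambda^*}=\exp(\pi i\,c(\lambda)/\kappa)$.

**(F4)** If $A$ is a separable algebra in $\mathcal C$, its category of right modules is semisimple. For an object $X$ and a module $M$, we have $\operatorname{Hom}_A(X\otimes A,M)\cong\operatorname{Hom}(X,M)$.

## 3. Proof of Theorem 1

For real $R>0$, define the volume of the ball of radius $R$ by
$$V(R)=\sum_{\lambda\in P_k,\ \ell(\lambda)<R}d(\lambda)^2 .$$

**Lemma 1 (doubling).** *For every positive integer $n$, we have $V(nR)\le n^{\dim\mathfrak g}\,V(R)$.*

*Proof.* Let $\lambda\in P_k$ have length less than $nR$ and Dynkin labels $\lambda_i$. Let $\mu$ be the weight with labels $\mu_i=\lfloor\lambda_i/n\rfloor$. Then $\mu\in P_k$ and $\ell(\mu)<R$, and the map $\lambda\mapsto\mu$ is at most $n^r$-to-one.

Since $\mu_i+1\le\lambda_i+1\le n(\mu_i+1)$, every positive root $\alpha$ satisfies
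$$(\alpha,\mu+\rho)\le(\alpha,\lambda+\rho)\le n\,(\alpha,\mu+\rho).$$
The function $(\sin u)/u$ decreases on $(0,\pi)$. Hence each factor of $d(\lambda)$ in (F2) is at most $n$ times the corresponding factor of $d(\mu)$. Thus $d(\lambda)^2\le n^{2N}d(\mu)^2$, and summing over $\lambda$ gives the claim. $\square$

For an algebra $A$, let $A_{\le R}$ be the sum of its simple summands of length at most $R$, taken with multiplicity.

**Lemma 2 (packing).** *Let $A\neq\mathbf 1$ be a connected separable algebra in $\mathcal C$. Let $L$ be the least length of a nontrivial simple summand of $A$. Then, for every positive integer $j$,*
$$d(A_{\le jL})\le(2j+1)^{\dim\mathfrak g}.$$

*Proof.* Let $B=\{\mu\in P_k:\ell(\mu)<L/2\}$. For $\mu,\nu\in B$, all summands of $\nu^*\otimes\mu$ have length less than $L$, by (F1). So (F4) and connectedness give
$$\operatorname{Hom}_A(\mu\otimes A,\nu\otimes A)\cong\operatorname{Hom}(\nu^*\otimes\mu,A)\cong\operatorname{Hom}(\nu^*\otimes\mu,\mathbf 1)\cong\operatorname{Hom}(\mu,\nu).$$
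Hence the modules $\mu\otimes A$, for $\mu\in B$, are simple and pairwise non-isomorphic.

For any $\lambda\in P_k$, the multiplicity of $\mu\otimes A$ in $\lambda\otimes A$ is
$$a_{\lambda\mu}:=\dim\operatorname{Hom}_A(\lambda\otimes A,\mu\otimes A)=\dim\operatorname{Hom}(\lambda,\mu\otimes A).$$
Comparing dimensions and cancelling $d(A)$, we get
$$\sum_{\mu\in B}a_{\lambda\mu}\,d(\mu)\le d(\lambda). \tag{2}$$

Put $X=A_{\le jL}$ and $R=(2j+1)L/2$. For $\mu\in B$, every simple summand $\lambda$ of $\mu\otimes X$ has length less than $R$, and its multiplicity is at most $a_{\lambda\mu}$. Therefore
$$V(L/2)\,d(X)=\sum_{\mu\in B}d(\mu)\,d(\mu\otimes X)\le\sum_{\ell(\lambda)<R}d(\lambda)\sum_{\mu\in B}a_{\lambda\mu}\,d(\mu)\le V(R),$$
where the last step is (2). By Lemma 1, $V(R)\le(2j+1)^{\dim\mathfrak g}\,V(L/2)$. Divide by $V(L/2)\ge1$. $\square$

**Lemma 3 (twists).** *Every simple summand $\gamma$ of a connected étale algebra $A$ satisfies $c(\gamma)\in\kappa\mathbb Z$.*

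*Proof.* By (F4) and connectedness, $A$ is a simple right $A$-module. Multiplication restricts to a nonzero module map $\gamma\otimes A\to A$, which is therefore onto. So for some simple summand $\gamma'$ of $A$, multiplication followed by the projection $A\to\mathbf 1$ is a nonzero map $f:\gamma\otimes\gamma'\to\mathbf 1$. In particular $\gamma'\cong\gamma^*$.

Let $\beta$ be the double braiding on $\gamma\otimes\gamma'$. Commutativity of $A$ gives $f\circ\beta=f$. By naturality of the twist and the balancing axiom,
$$f=f\circ\theta_{\gamma\otimes\gamma'}=\theta_\gamma\theta_{\gamma'}\,f\circ\beta=\theta_\gamma^2\,f .$$
Thus $\theta_\gamma^2=1$, which by (F3) is the claim. $\square$

**Lemma 4 (small objects).** *Fix $\mathfrak g$ and $D\ge1$, and let $k$ be sufficiently large. If $0\ne\lambda\in P_k$ satisfies $d(\lambda)\le D$ and $c(\lambda)\in\kappa\mathbb Z$, then $d(\lambda)=1$ and $\ell(\lambda)\ge k/2$.*

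*Proof.* In this proof, "bounded" means bounded in terms of $\mathfrak g$ and $D$ only. Put $x=\lambda+\rho$, and let $\delta_\alpha$ be the distance from $(\alpha,x)$ to $\{0,\kappa\}$. Since $2u/\pi\le\sin u$ on $[0,\pi/2]$ and $\sin u\le u$ for $u\geq 0$,
$$D\ge d(\lambda)\ge\prod_{\alpha>0}\frac{2\delta_\alpha}{\pi(\alpha,\rho)} .$$
Every $\delta_\alpha$ is at least $1/3$ by (1), so every $\delta_\alpha$ is bounded.

Define $\omega$ by setting $(\alpha_i,\omega)=0$ if $(\alpha_i,x)\le\kappa/2$ and $(\alpha_i,\omega)=1$ otherwise, for $1\le i\le r$. Then $\omega\in P$, because $2/(\alpha_i,\alpha_i)$ is an integer. The weight $y=x-\kappa\omega$ satisfies $|(\alpha_i,y)|=\delta_{\alpha_i}$, so $y$ is bounded.

Fix a positive integer $e$ with $e\,(P,P)\subset\mathbb Z$. Then
$$e\,(|y|^2-|\rho|^2)=e\,c(\lambda)-\kappa\, e\,(\omega,\,2x-\kappa\omega)\in\kappa\mathbb Z .$$
The left side is bounded, so for large $k$ it vanishes. That is, $|y|=|\rho|$.

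For every root $\alpha$ we have $(\alpha,y)\equiv(\alpha,x)\not\equiv0\pmod{\kappa\mathbb Z}$. So $y$ is regular, and hence is $W$-conjugate to $\rho+\nu$ for some dominant weight $\nu$. Since $|\rho+\nu|>|\rho|$ unless $\nu=0$, we conclude that $y\in W\rho$.

The numerators in (F2) equal $|\sin(\pi(\alpha,y)/\kappa)|$. As $W$ permutes the roots, these are a permutation of the denominators. Thus $d(\lambda)=1$.

Finally, $\omega\neq0$, since otherwise $x=y$ would be a dominant element of $W\rho$, forcing $\lambda=0$. Hence $\ell(\omega)\ge1$, and $\ell(\lambda)\ge\kappa+\ell(y-\rho)$. As $y$ is bounded, this is at least $k/2$ for large $k$. $\square$

**Proof of Theorem 1.** Take $k$ large enough for Lemma 4 with $D=5^{\dim\mathfrak g}$. Let $A\ne\mathbf 1$ be a connected étale algebra, and let $L$ be as in Lemma 2.

By Lemma 2, every simple summand of $A_{\le2L}$ has dimension at most $D$. By Lemmas 3 and 4, every nontrivial one is invertible and has length at least $k/2$. In particular $2L\ge k$, so $A_{\le 2L}=A$. Thus $A$ is a direct sum of invertible objects. $\blacksquare$

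## 4. Explicit bounds in rank two

To prove Theorem 2, we replace Lemma 4 by a numerical version.

Write $\lambda=(s,t)$ in Dynkin labels, and put $a=s+1$ and $b=t+1$. Let $[z]=\sin(\pi z/(p\kappa))$, with $p$ as in the table below. Then (F2) reads $d(s,t)=F(a,b)/F(1,1)$. Let $Q=3c$ for $\mathfrak{sl}_3$, and $Q=c$ in the other two cases.

| $\mathfrak g$ | $p$ | $\kappa$ | $\ell$ | $F(a,b)$ | $Q$ |
|---|---|---|---|---|---|
| $\mathfrak{sl}_3$ | $1$ | $k+3$ | $s+t$ | $[a][b][a+b]$ | $2(a^2+ab+b^2-3)$ |
| $\mathfrak{so}_5$ | $2$ | $k+3$ | $s+t$ | $[2a][b][2a+b][2a+2b]$ | $a(a+b)+\frac12(b^2-5)$ |
| $\mathfrak g_2$ | $3$ | $k+4$ | $s+2t$ | $[a][3b][a+3b][2a+3b][3a+3b][3a+6b]$ | $\frac23(a^2+3ab+3b^2-7)$ |

Assume that $k$ is as in Theorem 2, and put $D=3^{\dim\mathfrak g}$.

**Claim.** *If $0\neq\lambda\in P_k$ satisfies $d(\lambda)\le D$ and $Q(\lambda)\in\kappa\mathbb Z$, then $d(\lambda)=1$ and $\ell(\lambda)=k$.*

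The claim implies Theorem 2. Indeed, let $A\neq\mathbf 1$ be connected étale. By Lemma 2 with $j=1$ and Lemma 3, the claim applies to every nontrivial simple summand of $A_{\le L}$. So $L=k$, and $A=A_{\le L}$ is a direct sum of invertible objects.

*Proof of the claim.* Regard $d$ as a function on the real triangle $\Delta=\{s,t\ge0,\ \ell\le k\}$. Since $\log\sin$ is concave on $(0,\pi)$, the function $\log d$ is concave on $\Delta$.

Define an affine symmetry $\sigma$ of $\Delta$ by
$$\sigma(s,t)=(k-s-t,\,s)\ \text{ for }\mathfrak{sl}_3,\qquad \sigma(s,t)=(k-s-t,\,t)\ \text{ for }\mathfrak{so}_5,\qquad\sigma=\mathrm{id}\ \text{ for }\mathfrak g_2 .$$
In the first two cases, $\sigma$ sends $(a,b)$ to $(\kappa-a-b,\,a)$ and $(\kappa-a-b,\,b)$ respectively. From the table and the identity $[p\kappa-z]=[z]$, we see that $\sigma$ preserves $d$. On integral points it also preserves $Q$ modulo $\kappa\mathbb Z$.

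Take $n$ from the next table. Remove from $\Delta$ the corner $\{\ell<n\}$ and its images under the powers of $\sigma$. What remains is a convex polygon $K$. We show that $d>D$ on $K$. By concavity, it suffices to check the vertices of $K$, which are of two kinds.

*Vertices created by the cuts.* Up to powers of $\sigma$, these are the two points of length $n$ on the coordinate axes. Let $d_0$ be the classical dimension, obtained by replacing each $[z]$ by $z$.

| $\mathfrak g$ | $n$ | points | values of $d_0$ | $D$ |
|---|---|---|---|---|
| $\mathfrak{sl}_3$ | $114$ | $(114,0)$, $(0,114)$ | $6670$, $6670$ | $6561$ |
| $\mathfrak{so}_5$ | $70$ | $(70,0)$, $(0,70)$ | $121836$, $62196$ | $59049$ |
| $\mathfrak g_2$ | $62$ | $(62,0)$, $(0,31)$ | $18594576$, $5437432$ | $4782969$ |

At these points, every angle $u$ occurring in $F$ is at most $\pi(n+3)/k<1/10$. So $(1-\frac1{600})u\le\sin u\le u$. There are at most six factors, and hence $d\ge0.99\,d_0>D$.

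*Uncut vertices of $\Delta$.* There are none for $\mathfrak{sl}_3$, one for $\mathfrak{so}_5$ and two for $\mathfrak g_2$. With $v=3\kappa/2$, we have
$$
\begin{aligned}
\mathfrak{so}_5:&\quad d(0,k)=\frac{[2][\kappa-2][\kappa]}{[1][3][4]}>\frac{\kappa^2}{120},\\[4pt]
\mathfrak g_2:&\quad d(k,0)=\frac{[3][\kappa-3][\kappa][2\kappa-3]}{[1][4][5][9]}>\frac{\kappa^3}{1700},\\[4pt]
\mathfrak g_2:&\quad d(0,k/2)=\frac{[v-3][v-2][v-1][v]}{[4][5][6][9]}>\frac{\kappa^4}{21000}.
\end{aligned}
$$
Here we used that $[2],[3]\ge[1]$, that each bracket containing $\kappa$ or $v$ is at least $1/2$, and that $[z]\le\pi z/(p\kappa)$. All three lower bounds exceed $D$ in the stated ranges of $k$.

Thus $\lambda\notin K$, so $\lambda=\sigma^i(\mu)$ for some $i$ and some $\mu\in P_k$ of length $l\le n-1$. Moreover $Q(\mu)\in\kappa\mathbb Z$.

Expanding $Q$ in $s$ and $t$ shows that $Q(\mu)>0$ unless $\mu=0$. It also shows that, in the three cases respectively, $Q(\mu)$ is at most
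$$2l(l+3)\le26216,\qquad l(l+3)\le4968,\qquad\tfrac23\,l(l+5)\le2684 .$$
In each case $Q(\mu)<\kappa$, so $\mu=0$. Hence $\lambda=\sigma^i(0)$ has dimension $1$. Being a nonzero vertex of $\Delta$, it has length $k$. $\blacksquare$
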